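\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tree}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\pf}[1]{\noindent{\bf Proof#1\ }}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{definition}{\begin{defn}\rm}{\end{defn}}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\begin{document}

\title{{\large\it Ladders between Link Components}\\[0.2cm]
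Vassiliev invariants detect the orientation\\ of closed links with three components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
It is an old question whether rational Vassiliev invariants can tell a link
from its inverse. For closed links, the known positive answer requires at least
six components. We show that three components suffice, and that the number of
algebraically independent invariants that change sign under inversion then grows
at least exponentially with the order. Both statements follow from a description
of all rational finite-type concordance invariants of closed links, up to
inverting linking numbers. The cases of one and two components remain open.
\end{abstract}

\section{Main Results}
\label{secmain}

Kontsevich's theorem \cite{Ko,BN} turns questions about Vassiliev invariants
into questions about graphs with trivalent vertices and coloured legs. For
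string links these graphs are subject only to the relations AS and IHX. Closing
the strands imposes a third family, the \emph{link relations}, and most familiar
invariants of string links do not survive it. Milnor's triple linking number is
the first example.

\begin{definition}
A \emph{link} is a closed oriented link in $S^3$ with components numbered
$0,\ldots,r$. Its \emph{inverse} $-L$ is obtained by reversing all components.
Vassiliev invariants take values in $\Q$ and are defined on all links with the
given number of components. An invariant $f\neq0$ is \emph{odd} if
$f(-L)=-f(L)$ for all $L$.
\end{definition}

\noindent
The next two questions are best known for knots (see \cite{Oh}).

\begin{question}
\label{qodd}
For which $k$ is there an odd Vassiliev invariant of $k$-component links?
\end{question}

\begin{question}
\label{qgrowth}
For which $k$ does the number of independent Vassiliev invariants of
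$k$-component links grow at least exponentially with the order?
\end{question}

\begin{remark}
Quantum invariants of semisimple Lie algebras agree on $L$ and $-L$, so they give
no odd invariants (see \cite{Ku}). For knots, odd invariants are conjectured not
to exist; Kuperberg \cite{Ku2} has recently excluded them at four loops.
Duzhin and Karev \cite{DK} found one for \emph{string} links with two
components. For closed links, Lin \cite{Li} obtained odd invariants by extending
his construction of a finite-type link homotopy invariant with six components.
With at most five components, the only finite-type link homotopy invariants are
polynomials in the linking numbers, by a theorem of Mellor and Thurston
\cite{MT}. To our knowledge, Question \ref{qodd} has been open for all $k\leq5$.

For knots, Dasbach \cite{Da} bounded the number of primitive invariants of order
$n$ from below by $e^{c\sqrt n}$. We know of no earlier exponential lower bound
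for closed links with a fixed number of components.
\end{remark}

\begin{theorem}
\label{thmain}
For every $m\geq1$ there are $h_m$ Vassiliev invariants $f$ of three-component
links, of order at most $2\lfloor 3m/2\rfloor+1$, with
$f(-L)=(-1)^mf(L)$. They are concordance invariants, the collection of all of
them is algebraically independent, and
$$h_7\geq1,\qquad \liminf_{m\to\infty}\ \frac{m^2\,h_m}{2^m}\;\geq\;2 .$$
\end{theorem}

\noindent
This answers both questions for every $k\geq3$.

\begin{corollary}
\label{corodd}
For $k\geq3$ there is an odd Vassiliev invariant of $k$-component links of order
at most $21$. There are also odd Vassiliev invariants that do not depend on the
numbering of the components.
\end{corollary}

\begin{corollary}
\label{corgrowth}
For $k\geq3$ and all large $n$ there are at least $2^{n/3}/n^2$ algebraically
independent odd Vassiliev invariants of $k$-component links of order at most $n$.
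\end{corollary}

\noindent
The source of these invariants is described in terms of trees. Let $\ff$ be the
free Lie algebra over $\Q$ on $x_0,\ldots,x_r$, completed with respect to length,
and write $z:=x_0$. A Lie monomial is a rooted tree, and $\tree pq$ denotes the
tree obtained by joining the roots of $p$ and $q$. Modulo AS and IHX,
$\tree\cdot\cdot$ is the universal symmetric bilinear form on $\ff$ with
$\tree{[p,q]}s=\tree p{[q,s]}$. Trees without trivalent vertices are called
\emph{struts}.

\begin{definition}
Let $\cT_m$ be the space of trees with $m$ trivalent vertices, and so with $m+2$
legs. The \emph{framing struts} $\tree{x_i}{x_i}$ are set equal to zero. Put
$\cT:=\prod_m\cT_m$, and let $\cH=\prod_m\cH_m$ be the part without $z$-legs.
For $S\in\cT$ let $\partial_iS\in\ff$ be the sum of all ways of declaring an
$x_i$-leg to be the root. For $K,H\in\cH$ set
\begin{equation}
\label{bracket}
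\{K,H\}\;:=\;\sum_{i=1}^r\tree{x_i}{[\partial_iK,\partial_iH]}.
\end{equation}
Finally, $I_r$ is the algebra of polynomial functions $\varphi$ on $\cH$ with
$d\varphi_H(\{K,H\})=0$ for all $K,H$. Polynomials always involve only finitely
many coordinates.
\end{definition}

\noindent
Let $C_r$ be the algebra of Vassiliev invariants of $(r+1)$-component links that
are invariant under concordance. Let $\ell_i\in C_r$ be the linking number of the
components $0$ and $i$.

\begin{theorem}
\label{thstructure}
The algebra $C_r$ is an integral domain, and
$$C_r[\ell_1^{-1},\ldots,\ell_r^{-1}]\;\cong\;
\Q[\ell_1^{\pm1},\ldots,\ell_r^{\pm1}]\otimes I_r .$$
\end{theorem}

\begin{corollary}
\label{corsharp}
$C_0=\Q$ and $C_1=\Q[\ell_1]$. Hence an odd finite-type concordance invariant of
$k$-component links exists if and only if $k\geq3$.
\end{corollary}

\noindent
The case $r=0$ is due to Ng \cite{Ng}. The corollary shows that our method cannot
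reach $k=1$ or $k=2$, and we leave both questions open in these cases.

For $r=2$ we write $x:=x_1$ and $y:=x_2$. Here is an explicit example.

\begin{proposition}
\label{propex}
Let $\sigma_U$ be obtained from the trivial two-component string link by surgery
along a tree clasper \cite{Ha} of shape
$$U\;=\;\big\langle\,[x,[x,[x,y]]]\,,\;\big[\,[x,[x,y]],[x,y]\,\big]\,\big\rangle .$$
Let $L_U$ be the union of its closure with the axis of the closure, taken as
component $0$. Then an invariant of order at most $21$ distinguishes $L_U$ from
$-L_U$.
\end{proposition}

\begin{remark}
The first invariant of Theorem \ref{thmain} occurs for $m=2$ and is even. Write the
tree part of the logarithm of the Kontsevich integral as
$$\ell_1\tree zx+\ell_2\tree zy+c\,\tree xy+\mu\,\tree z{[x,y]}
+q\big([y,z],[z,x],[x,y]\big)+\ldots,$$
where $q$ is a quadratic form in three variables. The invariant is
$$q(\ell_1c,\ \ell_2c,\ \ell_1\ell_2)-\tfrac12\,\ell_1\ell_2\,c\,\mu^2,$$
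and the criterion of Lemma \ref{lemlink} can be checked for it by hand. It appears
to be related to invariants of three-component links studied by Akhmetiev
\cite{Ak} and Melikhov \cite{Me}. We have not compared them and claim no novelty
for this example.
\end{remark}

\noindent
{\large\bf Acknowledgments}

\medskip
\noindent
The plan of the proof resembles that of Kneissler's work on Vogel's algebra $\Lambda$
\cite{Kn}. There, one local relation is combined with ladders of all lengths,
the leading terms of the resulting relations serve as rewriting rules, and
characters show how much survives. We do not need his identities in $\Lambda$.
Our local relation is the link relation, our ladders consist of parallel chords
between two link components, and an invariant bilinear form replaces the
characters.

Link relations on forests were first exploited by Mellor and Thurston \cite{MT},
for link homotopy. They are the infinitesimal form of the action of Habegger and
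Lin on string links \cite{HL}. The bracket (\ref{bracket}) is Drinfeld's
\cite{Dr}, and the word ``tangential'' is taken from \cite{AT}. The form in Lemma
\ref{lemchar} imitates the invariant form of an affine Lie algebra.

\section{The link relations}

A derivation $\delta$ of $\ff$ is \emph{tangential} if $\delta x_i=[x_i,v_i]$ with
$v_i\in\ff$ for $i=0,\ldots,r$. These derivations form a Lie algebra $\ft$, since
$$[\delta,\delta']\,x_i=\big[x_i,\ \delta v_i'-\delta'v_i+[v_i,v_i']\big].$$
They kill the framing struts, so they act on $\cT$:
\begin{equation}
\label{action}
\delta S\;=\;\sum_i\tree{[x_i,v_i]}{\partial_iS}
\;=\;-\sum_i\tree{v_i}{[x_i,\partial_iS]}.
\end{equation}
The action adds at least one trivalent vertex, so it exponentiates to an action
of the pro-unipotent group $\exp\ft$. A polynomial $F$ on $\cT$ is
\emph{$\ft$-invariant} if $dF_S(\delta S)=0$ for all $S$ and $\delta$. We give a
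linear coordinate on $\cT_m$ the degree $m+1$.

If $w$ is an additional letter, then $\mathrm{ad}\,w$ kills every tree. Thus
$\tree w{\sum_i[x_i,\partial_iS]}=0$, and taking $w$ as the root gives
\begin{equation}
\label{cyclic}
\sum_i\,[x_i,\partial_iS]=0 .
\end{equation}

Let $\cB$ be the space of uni-trivalent graphs with legs coloured by
$x_0,\ldots,x_r$ and with a leg in each component, modulo AS and IHX. It is a
polynomial algebra under disjoint union, graded by half the total number of
vertices. We use three known facts.

\begin{enumerate}
\item[a)] (\cite{BN}, \cite[Section 5]{BGRT}.)
Symmetrization identifies $\cB$ with the space of chord diagrams on $r+1$
intervals. The space of chord diagrams on $r+1$ circles is the quotient of $\cB$
by the link relations. A link relation is given by a colour $x_i$ and a graph with
one extra leg marked $*$. It is the sum of all ways of attaching $*$ next to an
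$x_i$-leg. Reversing all circles multiplies a graph by $-1$ for each leg.

\item[b)] (\cite{Ko,BN,LM}.)
Every Vassiliev invariant of framed links, or of framed string links, equals
$W\circ Z$ for a unique linear form $W$ that vanishes in high degrees. Here $Z$ is
the Kontsevich integral, which is compatible with reversal. For string links it
may be normalized so that closing $Z(\sigma)$ gives $Z$ of the closure
$\hat\sigma$. This multiplies the usual $Z(\sigma)$ by a fixed group-like factor
that is $1$ modulo graphs with cycles. In $\cB$ we have
$Z(\sigma)=\exp X(\sigma)$, where $X(\sigma)$ is a series of connected graphs. Its
strut coefficients are the linking numbers and half the framings.

\item[c)] (Habegger and Masbaum \cite{HM}.)
Give $\sigma$ the zero framing, and let $S(\sigma)\in\cT$ be the tree part of
$X(\sigma)$. A Vassiliev invariant of string links is a concordance invariant if
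and only if it equals $F(S(\sigma))$ for a polynomial $F$ on $\cT$.
\end{enumerate}

By b), the coefficients of $X(\sigma)$ in a basis of connected graphs are
algebraically independent. Apart from the framings, they remain so on zero-framed
string links. Indeed, a framed Vassiliev invariant is a polynomial in the framings
with unframed Vassiliev invariants as coefficients. If it vanishes at framing zero,
it therefore lies in the ideal generated by the framings. In particular, the
polynomial $F$ in c) is unique.

\begin{lemma}
\label{lemlink}
The number $F(S(\sigma))$ depends only on $\hat\sigma$ if and only if $F$ is
$\ft$-invariant. The resulting map $F\mapsto f_F$ is an isomorphism from the
algebra of $\ft$-invariant polynomials onto $C_r$. The order of $f_F$ is at most
the degree of $F$. If the substitution $x_i\mapsto-x_i$ $(0\leq i\leq r)$
multiplies $F$ by $\varepsilon=\pm1$, then $f_F(-L)=\varepsilon f_F(L)$.
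\end{lemma}

\pf{}
Define a linear form $W_F$ on $\cB$ by $W_F(\exp X)=F(S)$, where $S$ is the image
of $X$ in $\cT$. It vanishes on every graph that contains a cycle or a framing
strut.

Consider the link relation given by a colour $x_i$ and a graph $v\sqcup R$, where
$v$ is the component of $*$. If this graph has a cycle, so do all terms of the
relation. If $R$ has a framing strut, each term either keeps that strut or is zero
by AS. In both cases $W_F$ kills the relation.

In the remaining case, $v$ is a Lie monomial and $R$ is a forest without framing
struts. Attaching $*$ to a leg of $v$ creates a cycle. The other terms add up to
$\pm\delta R$, where $\delta x_i=[x_i,v]$ and $\delta$ kills the other letters.
In any bounded range of degrees, such forests have the same span as the elements
$\exp S$ with $S\in\cT$. Moreover,
\begin{equation}
\label{dF}
W_F(\delta\exp S)=dF_S(\delta S).
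\end{equation}
So if $F$ is $\ft$-invariant, then $W_F$ kills all link relations and
$f_F(L):=W_F(Z(L))$ is defined for zero-framed links $L$. It satisfies
$f_F(\hat\sigma)=F(S(\sigma))$. The statements on order and sign follow from a)
and b).

Conversely, suppose that $F(S(\sigma))=f(\hat\sigma)$. Every singular link is the
closure of a singular string link, so $f$ is a Vassiliev invariant. Hence
$f=W\circ Z$ for a form $W$ that kills the link relations. By the algebraic
independence noted above, $W=W_F$ on graphs without framing struts. The relations
leading to (\ref{dF}) involve only such graphs, so $F$ is $\ft$-invariant.

Concordant string links have concordant closures, so by c) every element of $C_r$
is some $f_F$. It remains to see that $f_F$ is a concordance invariant (compare
\cite{HL}). Order the critical points of a concordance as births, fusions,
fissions and deaths. This shows that concordance is generated by the operation of
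banding a split unlink to a link. A link is cut open to a string link along a
neighbourhood of a tree of arcs, and this tree can be chosen to miss the bands and
the spanning discs of the unlink. The two string links so obtained are concordant,
and c) applies.
\qed

\section{The ladder reduction}
\label{secladder}

Put $e:=x_1+\ldots+x_r$ and $S_0:=\tree ze$. The series $\exp S_0$ consists of
ladders of all lengths between component $0$ and the other components. Let
$\cT^1\subset\cT$ be the affine subspace on which every strut $\tree z{x_i}$,
$i\geq1$, has coefficient $1$. It is preserved by $\exp\ft$. A tree with $m$
trivalent vertices and $c$ legs of colour $z$ is said to have \emph{weight}
$(m,c-1)$. Thus $S_0$ has weight $(0,0)$.

Next to these ladders, every tree with a $z$-leg and a trivalent vertex is the
leading term of a link relation:

\begin{lemma}
\label{lemlead}
Let $A$ be a tree of weight $(m,c-1)$ with $m,c\geq1$. There is a
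$\delta_A\in\ft$ that raises weights by $(m,c-1)$ and satisfies $\delta_AS_0=A$.
\end{lemma}

\pf{}
Write $A=\tree zw$, where $w$ is a Lie monomial of length $m+1\geq2$. By the Jacobi
identity, $w=\sum_{i=0}^r[x_i,v_i]$, with each summand of the same multidegree as
$w$. Put $\delta_Az=0$ and $\delta_Ax_i=[x_i,v_i]$ for $i\geq1$. Since
$\tree z{[z,v_0]}=0$, we get $\delta_AS_0=\tree zw$.
\qed

\noindent
We fix a basis of trees, choose $\delta_A$ on it, and extend linearly. Now we
rewrite $S\in\cT^1$ as follows. For $m=1,2,\ldots$, and for each $m$ in the order
$c=m+2,m+1,\ldots,1$, take the part $A$ of weight $(m,c-1)$ of the current series
and apply $\exp(-\delta_A)$.

The struts of $S$ have weight $(0,0)$ or $(0,-1)$. So this step removes $A$, and
otherwise changes only the part of weight $(m,c-2)$ and trees with more than $m$
trivalent v. The process therefore converges, and gives
\begin{equation}
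\label{normal}
g_S\,S\;=\;S_0+\rho(S),\qquad g_S\in\exp\ft,\quad\rho(S)\in\cH .
\end{equation}
In each degree, $g_S$ and $\rho(S)$ depend polynomially on $S$. Also
$\rho(S_0+H)=H$ for $H\in\cH$. Give each coordinate of $S$ the weight of its tree.
Induction over the steps shows:
\begin{equation}
\label{weight}
\mbox{the coordinates of $\rho(S)$ in $\cH_m$ are homogeneous of weight $(m,-1)$.}
\end{equation}

We have to determine which relations are left among the trees without $z$-legs. For
$K\in\cH$ define $D_K\in\ft$ by $D_Kz=0$ and $D_Kx_i=[x_i,\partial_iK]$ for
$i\geq1$. Equations (\ref{cyclic}) and (\ref{action}) give $D_Ke=0$ and
\begin{equation}
\label{DK}
D_K(S_0+H)=\{K,H\}=-\{H,K\}.
\end{equation}
The next lemma says that there are no other relations.

\begin{lemma}
\label{lemchar}
Let $H\in\cH$ and $\delta\in\ft$. If $\delta(S_0+H)$ has no $z$-legs, then it equals
$\{K,H\}$ for some $K\in\cH$.
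\end{lemma}

\pf{}
Let $\fl\subset\ff$ be the completed free Lie algebra on $x_1,\ldots,x_r$. Put
$D:=D_H$ and $V:=\cH/D\cH$. The subspace $D\cH$ is closed, because $D$ is
continuous and $\cH$ is a product of finite-dimensional spaces. By (\ref{DK}) we
must show that $\delta(S_0+H)$ vanishes in $V$.

For $p,q\in\fl$ let $\gamma(p,q):=\tree{Dp}q\in V$. Then
\begin{align*}
\gamma(p,q)+\gamma(q,p)&=D\tree pq=0,\\
\gamma(p,[q,s])+\gamma(q,[s,p])+\gamma(s,[p,q])&=D\tree p{[q,s]}=0,
\end{align*}
so $\gamma$ is a $2$-cocycle. Central extensions of free Lie algebras split. Hence
there is a linear map $\beta:\fl\to V$ with
$$\beta(x_i)=0,\qquad\beta([p,q])=\tree{Dp}q .$$
It is first defined on Lie polynomials and then extended by continuity. We have
$\beta\circ D=0$, since
\begin{align*}
\beta(Dx_i)&=\tree{[x_i,\partial_iH]}{\partial_iH}=0,\\
\beta(D[p,q])&=\tree{D^2p}q+\tree{Dp}{Dq}=D\tree{Dp}q=0 .
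\end{align*}

Let $\fg:=\fl\oplus\Q z$ be the semidirect product with $[z,p]=Dp$. Define a
symmetric $V$-valued form on $\fg$ by
$$B(p,q):=\tree pq,\qquad B(z,p):=\beta(p),\qquad B(z,z):=0 .$$
We claim that $B([a,b],c)+B(b,[a,c])=0$ for all $a,b,c\in\fg$. This is clear if all
three arguments lie in $\fl$ or all equal $z$. Up to exchanging $b$ and $c$, the
other cases are
$$(a,b,c)\;=\;(z,p,q),\quad(p,z,q),\quad(z,z,p),\quad(p,z,z).$$
They give $D\tree pq$, $\ \beta([p,q])-\tree{Dp}q$, $\ \beta(Dp)$ and
$-2\beta(Dp)$, respectively, and all of these vanish.

Let $\pi:\ff\to\fg$ be the continuous homomorphism that fixes the letters. As $B$
is invariant, $\Phi\tree pq:=B(\pi p,\pi q)$ defines a linear map $\Phi:\cT\to V$.
On $\cH$ it is the quotient map. For $S=S_0+H$ we have $\partial_0S=e$ and
$\partial_iS=z+\partial_iH$ for $i\geq1$. Therefore
$$\pi[z,\partial_0S]=De=0,\qquad\pi[x_i,\partial_iS]=-Dx_i+Dx_i=0 .$$
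The second expression in (\ref{action}) now yields $\Phi(\delta S)=0$.
\qed

\begin{lemma}
\label{lemiso}
The map $\varphi\mapsto\varphi\circ\rho$ is an isomorphism from $I_r$ onto the
algebra of $\ft$-invariant polynomials on $\cT^1$.
\end{lemma}

\pf{}
If $F$ is invariant, put $\varphi(H):=F(S_0+H)$. Then $\varphi\in I_r$ by
(\ref{DK}), and $F=\varphi\circ\rho$ by (\ref{normal}). Since $\rho(S_0+H)=H$, no
other $\varphi$ has this property.

It remains to prove that $\varphi\circ\rho$ is invariant for every
$\varphi\in I_r$. Let $S\in\cT^1$ and $\delta\in\ft$. Put $S(t):=\exp(t\delta)S$
and $H(t):=\rho(S(t))$. By (\ref{normal}),
$$S_0+H(t)=g(t)\big(S_0+H(0)\big),\qquad
g(t):=g_{S(t)}\,\exp(t\delta)\,g_S^{-1}.$$
The path $g(t)$ lies in $\exp\ft$, is polynomial in each degree, and starts at the
identity. So $g'(0)\in\ft$, and $H'(0)=g'(0)\big(S_0+H(0)\big)$ has no $z$-legs. By
Lemma \ref{lemchar}, $H'(0)=\{K,H(0)\}$ for some $K$. Hence the derivative of
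$\varphi(H(t))$ vanishes at $t=0$.
\qed

\section{Implications}

\pf{ of Theorem \ref{thstructure}}
By Lemma \ref{lemlink}, $C_r$ is the algebra of $\ft$-invariant polynomials on
$\cT$, so it is a domain. The element $\ell_i$ is the coefficient of
$\tree z{x_i}$. When all $\ell_i$ are non-zero, let $\bar S\in\cT^1$ be obtained
from $S$ by the substitution $x_i\mapsto x_i/\ell_i$ for $i\geq1$. The map
$S\mapsto(\ell_1,\ldots,\ell_r,\bar S)$ identifies this open set with
$(\Q^*)^r\times\cT^1$. The $\ell_i$ are invariant, and each such substitution
conjugates $\ft$ onto itself. So the localized algebra of invariants is
$\Q[\ell_1^{\pm1},\ldots,\ell_r^{\pm1}]$ tensored with the invariants on $\cT^1$.
Lemma \ref{lemiso} completes the proof.
\qed

\noindent
For the next two lemmas let $r=2$. Let $N_m$ be the space of linear forms on
$\cH_m$ that vanish on all brackets $\{K,H\}$, and put $h_m:=\dim N_m$. Clearly
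$N_m\subset I_2$. We show that there are too few brackets to fill $\cH_m$.

\begin{lemma}
\label{lemcount}
We have $h_7\geq1$ and $\liminf m^2h_m/2^m\geq2$.
\end{lemma}

\pf{}
Let $w_n=\frac1n\sum_{d\mid n}\mu(d)\,2^{n/d}$ be the dimension of the part $\fl_n$
of length $n$ in $\fl$, where $\mu$ is the M\"obius function. The map
$H\mapsto(\partial_1H,\partial_2H)$ identifies $\cH_m$, for $m\geq1$, with the
kernel of the surjection
$$\fl_{m+1}\oplus\fl_{m+1}\to\fl_{m+2},\qquad(p,q)\mapsto[x,p]+[y,q]$$
(see \cite{Dr,Le}). So $t_m:=\dim\cH_m=2w_{m+1}-w_{m+2}$. From
$w_2,\ldots,w_9=1,2,3,6,9,18,30,56$ we get
$$t_1,\ldots,t_7\;=\;0,\,1,\,0,\,3,\,0,\,6,\,4 .$$
Furthermore $t_m\sim2^{m+2}/m^2$, because $w_n=2^n/n+O(2^{n/2})$.

The bracket maps $\cH_i\times\cH_j$ to $\cH_{i+j+1}$ and is antisymmetric. The
space $\cH_0$ is spanned by $K=\tree xy$. On $\fl$ we have $D_K=-\mathrm{ad}\,e$,
so all brackets with $K$ vanish. Consequently
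$$h_m\;\geq\;t_m-\!\!\sum_{1\leq i\leq(m-1)/2}\!\!t_i\,t_{m-1-i}.$$
For $m=7$ this gives $h_7\geq4-3=1$.

For fixed $i$, the ratio $t_{m-1-i}/t_m$ tends to $2^{-i-1}$. For large $m$ and
$i\leq(m-1)/2$ it is at most a constant times $2^{-i}$. By dominated convergence,
the sum divided by $t_m$ tends to
$$\sum_{i\geq1}\frac{t_i}{2^{i+1}}
=\sum_{i\geq1}\Big(\frac{w_{i+1}}{2^i}-\frac{w_{i+2}}{2^{i+1}}\Big)
=\frac{w_2}2=\frac12 .$$
Thus $h_m\geq(\frac12-o(1))\,t_m$.
\qed

\noindent
Next we bound the length of the ladders that are needed.

\begin{lemma}
\label{lemorder}
Let $\varphi\in N_m$ with $m\geq1$, and put $d:=\lfloor3m/2\rfloor+1$. Then
$$F_\varphi(S):=(\ell_1\ell_2)^d\,\varphi\big(\rho(\bar S)\big)$$
is a $\ft$-invariant polynomial on $\cT$, homogeneous of degree $2d-1$. Changing the
signs of all letters multiplies it by $(-1)^m$.
\end{lemma}

\pf{}
A monomial of $\varphi\circ\rho$ is a product of the coordinates of basis trees
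$A_1,\ldots,A_s$, none of which is $\tree zx$ or $\tree zy$. Suppose that $A_j$ has
$m_j$ trivalent vertices, and $a_j$, $b_j$, $c_j$ legs of colours $x$, $y$, $z$.
Then $a_j+b_j+c_j=m_j+2$, and by (\ref{weight}),
$$\sum m_j=m,\qquad\sum(c_j-1)=-1 .$$
Passing from $S$ to $\bar S$ divides the monomial by $\ell_1^a\ell_2^b$, where
$a=\sum a_j$ and $b=\sum b_j$. The monomial has degree $m+s$, while
$a+b=m+s+1$. So the quotient has degree $-1$. Further,
$$a-1=\sum(a_j+c_j-1)=\sum(m_j+1-b_j).$$
If $m_j\leq1$, the legs of $A_j$ have distinct colours. Since $A_j$ is not
$\tree zx$, this forces $b_j=1$. If $m_j\geq2$, then $m_j+1\leq3m_j/2$. In both
cases $m_j+1-b_j\leq3m_j/2$, so $a\leq d$. In the same way $b\leq d$.

Hence $F_\varphi$ is a polynomial of degree $2d-1$. It is invariant by Lemma
\ref{lemiso} and the proof of Theorem \ref{thstructure}. Changing signs fixes
$\ell_1$ and $\ell_2$, and multiplies the coordinate of $A_j$ by $(-1)^{m_j}$.
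\qed

\pf{ of Theorem \ref{thmain}}
Let $\varphi$ run through bases of the spaces $N_m$, $m\geq1$. By Lemmas
\ref{lemorder} and \ref{lemlink}, the polynomials $F_\varphi$ define elements of
$C_2$ with the stated orders and signs. Under Theorem \ref{thstructure} they
correspond to $(\ell_1\ell_2)^d\otimes\varphi$. These are algebraically independent,
because the $\varphi$ are linearly independent linear forms. Lemma \ref{lemcount}
gives the bounds on $h_m$.
\qed

\pf{ of Corollary \ref{corodd}}
Take the invariant of Theorem \ref{thmain} for $m=7$ and evaluate it on the first
three components. This gives an odd $f\in C_{k-1}$ of order at most $21$.

Let $\Delta\in C_{k-1}$ be the product of all differences of two linking numbers
belonging to different pairs of components. As $C_{k-1}$ is a domain, there is a
link $L_0$ with $f(L_0)\Delta(L_0)\neq0$. Since $k\geq3$, the $k!$ renumberings of
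$L_0$ have different linking matrices. Choose a polynomial $p$ in the linking
numbers that is $1$ on $L_0$ and $0$ on its other renumberings. Inversion does not
change linking numbers. So the sum of $pf$ over all renumberings changes sign under
inversion, and it is non-zero on $L_0$.
\qed

\pf{ of Corollary \ref{corgrowth}}
Every three-component link occurs as the first three components of a $k$-component
link, so we may assume $k=3$. Let $m$ be the largest odd integer with $3m\leq n$.
Theorem \ref{thmain} gives $h_m$ algebraically independent odd invariants of order
at most $3m$. Since $n/3-2<m\leq n/3$, we have
$h_m\geq(\frac92-o(1))\,2^{n/3}/n^2$.
\qed

\pf{ of Corollary \ref{corsharp}}
A tree with a trivalent vertex and only one colour vanishes by AS. For $r=0$ this
gives $\cT=0$. For $r=1$ it gives $\cH=0$, so by Theorem \ref{thstructure} every
element of $C_1$ is a Laurent polynomial in $\ell_1$. Being a polynomial on $\cT$,
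it lies in $\Q[\ell_1]$. For $k\geq3$, use the invariant $f$ from the proof of
Corollary \ref{corodd}.
\qed

\pf{ of Proposition \ref{propex}}
We first show that $U$ is not a sum of brackets. Let $M$ be the span of $x$ and $y$,
so that $SL(M)$ acts on $\cH_m$ for $m\geq1$. Evaluation in $sl_2$ shows that
$E:=\tree{[x,y]}{[x,y]}$ and $\tree{[x,[x,y]]}{[x,[x,y]]}$ are non-zero. Now evaluate
$U$ in $gl_3$ with the trace form, taking $x=\mathrm{diag}(s_1,s_2,s_3)$ and for $y$
a cyclic permutation matrix. Up to sign, the result is the determinant with rows
$(u_i^3,u_i^2,u_i)$, where $u_i=s_i-s_{i+1}$ with indices modulo $3$. So $U\neq0$.

These three trees have $SL(M)$-weights $0$, $2$, $3$. They lie in $\cH_2$, $\cH_4$,
$\cH_7$, which have dimensions $1$, $3$, $4$. Hence $E$ is invariant,
$\cH_4\cong S^2M\cong sl(M)$, and $\cH_7\cong S^3M$ with $U$ corresponding to $x^3$.
By the dimensions listed in Lemma \ref{lemcount}, every sum of brackets in $\cH_7$
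has the form $\{E,K\}$ with $K\in\cH_4$.

Extend $\partial_1,\partial_2$ linearly to $\partial_\xi$ for $\xi\in M^*$, and
identify $M^*$ with $M$ by $x^*\mapsto y$ and $y^*\mapsto-x$. The map
$$M\otimes M^*\otimes M^*\otimes\cH_4\to\cH_7,\qquad
a\otimes\xi\otimes\eta\otimes K\mapsto\tree a{[\partial_\xi E,\partial_\eta K]}$$
is equivariant. By (\ref{cyclic}) it is symmetric in $a,\xi$ and in $a,\eta$. So it
factors through a map $S^3M\otimes sl(M)\to S^3M$. By the Clebsch--Gordan rule, this
is a multiple of the natural action. The tensor
$x\otimes x^*\otimes x^*+y\otimes y^*\otimes y^*$ that occurs in (\ref{bracket})
becomes $P=x^2y+xy^2$. Thus $\{E,\cH_4\}$ lies in $sl(M)\,P$, which is spanned by
$$x^3+2x^2y,\qquad x^2y-xy^2,\qquad 2xy^2+y^3 .$$
The linear form $\varphi$ with values $2,-1,-1,2$ on $x^3,x^2y,xy^2,y^3$ kills these
elements. So $\varphi\in N_7$ and $\varphi(U)\neq0$.

Let $f$ be the odd invariant given by $F_\varphi$. Without the clasper surgery,
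$L_U$ would be a chain of three circles with $\ell_1=\ell_2=1$. This chain is
invertible, so $f$ vanishes on it. The surgery changes $S(\sigma)$ by $\pm U$ plus
trees with more than seven trivalent vertices (see \cite{Ha,HM}). Since $U$ has no
$z$-legs, the part of $\rho(S(\sigma))$ in $\cH_7$ changes by $\pm U$. Therefore
$f(L_U)=\pm\varphi(U)\neq0$, and $f(-L_U)=-f(L_U)$.
\qed

\end{document}
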